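\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corA}{Corollary A}
\numberwithin{equation}{section}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}

\title{Engulfing and Product Separability of Artin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every Artin group either has the Herwig--Lascar property, so that all products of finitely generated subgroups are profinitely closed, or contains a proper finitely generated subgroup that is profinitely dense. The underlying graph decides which case occurs. This strengthens both directions of the Almeida--Lima criterion for subgroup separability. We also determine the Artin groups in which the dense subgroup can be chosen free. They include the braid groups on at least four strands.
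\end{abstract}

\section{Introduction}

This paper compares several separability properties in the class of Artin groups.

A subset of a group $G$ is {\bfseries separable} if it is closed in the profinite topology, and $G$ is {\bfseries subgroup separable}, or {\bfseries LERF}, if its finitely generated subgroups are separable. Two well-known conditions are stronger. The group is {\bfseries product separable} if every product $H_1\cdots H_n$ of finitely generated subgroups is separable. It has the {\bfseries Herwig--Lascar property}, or {\bfseries HL-property}, if a finite system of conditions $x_u^{-1}x_v\in gH$, with $H$ finitely generated, is solvable whenever it is solvable in all finite quotients. Free groups satisfy both \cite{RZ,HL}. A weaker condition is due to Long \cite{Lo}: $G$ has the {\bfseries engulfing property} if each proper finitely generated subgroup lies in a proper subgroup of finite index, that is, if no such subgroup is dense. Thus
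\begin{equation}\label{chain}
\text{HL-property}\ \Rightarrow\ \text{product separable}\ \Rightarrow\ \text{LERF}\ \Rightarrow\ \text{engulfing property}.
\end{equation}

Almeida and Lima \cite{AL} classified the LERF Artin groups, extending the right-angled case of Metaftsis and Raptis \cite{MR}. They later restated the answer in terms of forbidden subgraphs \cite{AL2}, and Foniqi \cite{F} related it to membership problems.

Less was known about the other terms of \eqref{chain}. Free products preserve product separability \cite{C} and the HL-property \cite{EG}, but the LERF Artin groups also involve direct products with $\BZ$. You \cite{Y} proved that $F\times\BZ$ is product separable for $F$ free, and Mineh \cite{Mn} extended this to LERF central extensions of LERF locally quasiconvex hyperbolic groups. As remarked in \cite{Mn}, the condition used there fails when the quotient contains $\BZ^2$, so it already excludes $(\BZ^2*\BZ)\times\BZ$. At the other end, Niblo and Wise \cite{NW1} found graph manifold groups without the engulfing property. Containing such a group is not in itself an obstruction, because a dense subgroup has to be dense in the whole group.

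Our graphs $\Gamma$ are finite and simplicial, with edge labels in $\{2,3,\dots\}$. The {\bfseries 2-join} of two graphs is their disjoint union together with an edge labeled 2 from each vertex of the first to each vertex of the second. A 2-join with a single vertex is a {\bfseries 2-cone}. Following \cite{AL}, we write $\cS$ for the smallest class that contains the graphs with at most two vertices and is closed under disjoint unions and 2-cones. The theorem of \cite{AL} is the equivalence of (1) and (4) below.

\begin{thmA}
For an Artin group $A=A(\Gamma)$ the following are equivalent:
\begin{enumerate}
\item $\Gamma\in\cS$;
\item $A$ has the HL-property;
\item $A$ is product separable;
\item $A$ is subgroup separable;
\item $A$ has the engulfing property.
\end{enumerate}
\end{thmA}

Define $\cJ$ in the same way as $\cS$, but allowing all 2-joins. Let $L$ be the right-angled Artin group of the path of length three.

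\begin{thmB}
For an Artin group $A=A(\Gamma)$ the following are equivalent:
\begin{enumerate}
\item $\Gamma\in\cJ$;
\item every finitely generated free subgroup of $A$ is separable;
\item no proper finitely generated free subgroup of $A$ is dense;
\item $L$ does not embed in $A$.
\end{enumerate}
If they fail and $A$ is generated by $n$ elements, then $A$ has a proper dense free subgroup of rank $n+4$.
\end{thmB}

\begin{corA}
If $\Gamma$ is connected, has at least three vertices and is not a 2-join of non-empty graphs, then $A(\Gamma)$ has a finitely generated dense free subgroup of infinite index. The braid group $B_k$ has one of rank $6$ for every $k\geq4$.
\end{corA}

We make no claim that these ranks are optimal. The proofs do not use the Generalized Tits Conjecture, on which \cite{AL} relies.

Sections 2, 3 and 4 collect what we need about Artin groups, separability and mapping class groups. Section 5 contains the proofs of the results above.

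\section{Artin Groups}

The {\bfseries Artin group} $A(\Gamma)$ is generated by $V(\Gamma)$, with one relation $sts\cdots=tst\cdots$, having $m$ letters on each side, for each edge $st$ labeled $m$. We then call $s$ and $t$ {\bfseries $m$-adjacent}. Disjoint unions of graphs give free products, and 2-joins give direct products.

A graph is {\bfseries irreducible} if it is not a 2-join of non-empty graphs. Equivalently, the pairs of vertices that are not 2-adjacent form a connected graph. Every $\Gamma$ is the 2-join of its {\bfseries irreducible components}.

If $s,t$ are $m$-adjacent, then $z_{st}:=(st)^{2m}$ commutes with $s$ and $t$. The Artin group of a single edge labeled $m>2$ has infinite cyclic center, with quotient $\BZ_2*\BZ_m$ for odd $m$ and $\BZ_{m/2}*\BZ$ for even $m$. Hence it has a subgroup of finite index of the form $F\times\BZ$, with $F$ free of finite rank.

Let $\Gamma^{(2)}$ be obtained from $\Gamma$ by erasing the edges with label greater than 2. An {\bfseries obstruction} in $\Gamma$ is a set of vertices of one of these types:
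\begin{enumerate}
\item[(I)] distinct $a,b,c$, where $ab$ and $bc$ are edges with labels greater than 2;
\item[(II)] distinct $a,b,c$, where $ab$ is an edge with label greater than 2, $bc$ is an edge with label 2, and $a,c$ are not adjacent;
\item[(III)] four vertices inducing a path of length three in $\Gamma^{(2)}$;
\item[(IV)] four vertices inducing a square in $\Gamma^{(2)}$.
\end{enumerate}
An obstruction of type I, II or III lies in one irreducible component. The second statement below is essentially contained in \cite{AL2}.

\begin{lemma}\label{graphs}
If $\Gamma$ has no obstruction of type I, II or III, then $\Gamma\in\cJ$. If it has no obstruction at all, then $\Gamma\in\cS$.
\end{lemma}

\begin{proof}
Let $ab$ be an edge with label greater than 2. Since types I and II do not occur, any third vertex is either 2-adjacent to both $a$ and $b$ or adjacent to neither. In particular such edges are pairwise disjoint. Delete one endpoint of each of them. What remains has all labels equal to 2 and no induced path of length three, so it is built from single vertices by disjoint unions and joins \cite{Se}. Substituting the edges back for their remaining endpoints shows that $\Gamma\in\cJ$.

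Suppose type IV does not occur either. Then in each 2-join used to build $\Gamma$, one of the two sides has all its pairs of vertices 2-adjacent. Such a 2-join is an iterated 2-cone, so $\Gamma\in\cS$.
\end{proof}

\section{Subgroup Separability}

Unless we say otherwise, a {\bfseries coset} in a group $G$ is a set $fHg$ with $f,g\in G$ and $H$ a finitely generated subgroup. Such a set is both a left and a right coset of finitely generated subgroups.

A {\bfseries system} over $G$ is a finite directed graph $(V,E)$, with loops and multiple edges allowed, together with a coset $X_e$ for each $e\in E$. A {\bfseries solution} is a family $(x_v)\in G^V$ such that
\[
x_{o(e)}^{-1}x_{t(e)}\in X_e\qquad(e\in E),
\]
where $o(e)$ and $t(e)$ are the initial and terminal vertices of $e$. Replacing each $X_e$ by $X_eN$ defines solutions {\bfseries modulo} a normal subgroup $N$. The HL-property says that a system which is solvable modulo every normal subgroup of finite index is solvable.

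The definition in \cite{HL,EG} also admits conditions $x_v\in gH$. This makes no difference: left translates of solutions are solutions, so these conditions can be written as $x_0^{-1}x_v\in gH$ with a new variable $x_0$. The first implication in \eqref{chain} comes from the system $x_{i-1}^{-1}x_i\in H_i$ $(1\le i\le n)$, $x_0^{-1}x_n\in\{g\}$.

\begin{theorem}[\cite{EG}]\label{freeHL}
If $G_1$ and $G_2$ have the HL-property, so does $G_1*G_2$.
\end{theorem}

\begin{theorem}[see \cite{MR}]\label{square}
The group $F_2\times F_2$ is not LERF.
\end{theorem}

By the theorems of Kurosh and Grushko, a finitely generated subgroup of $G_1*G_2$ meets each conjugate of $G_j$ in a finitely generated subgroup. We also use the following result on acylindrically hyperbolic groups.

\begin{theorem}[{\cite[Corollary 1.6]{Hu}}]\label{hull}
Any two finitely generated acylindrically hyperbolic groups have a common acylindrically hyperbolic quotient.
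\end{theorem}

Niblo and Wise \cite{NW2} proved that $L$ is not LERF. We need the non-separable subgroup to be free, so we give an example. The orbit count is the one used in \cite[Lemma 3]{NW1}.

\begin{lemma}\label{freeL}
The group $L$ has a non-separable free subgroup of rank $3$.
\end{lemma}

\begin{proof}
Let $a,b,c,d$ be the consecutive vertices of the path. Put
\[
H=\langle bc,\ abc^2a^{-1},\ ad^{-1}\rangle,\qquad g=(aca^{-1})\,bc\,(aca^{-1})^{-1}.
\]
The group $L$ is an HNN extension of $\langle b,c\rangle$ with stable letters $a$ and $d$, which centralize $\langle b\rangle$ and $\langle c\rangle$ respectively. Consider the graph of groups with two vertex groups $\langle bc\rangle$ and $\langle bc^2\rangle$, joined by two edges $a,d$ with trivial edge groups. Its fundamental group is free of rank 3 and maps onto $H$. A reduced loop gives a word
\[
w=p_0\,e_1\,q_1\,e_2^{-1}\,p_1\cdots,\qquad p_i\in\langle bc\rangle,\quad q_i\in\langle bc^2\rangle,\quad e_i\in\{a,d\}.
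\]
Both vertex groups meet $\langle b\rangle$ and $\langle c\rangle$ trivially, so $w$ has no pinch. By Britton's lemma, $H$ is free of rank 3.

The word defining $g$ has no pinch either. If $g^{-1}w=1$, Britton's lemma gives first $e_1=a$ and $p_0\in\langle b\rangle$, so $p_0=1$. It then gives $e_2=a$ and $c^{-1}q_1\in\langle b\rangle$. This is impossible because the exponent of $c$ in $q_1$ is even. So $g\notin H$.

Let $K\geq H$ have finite index in $L$. Consider the right cosets $y_1=K$ and $y_2=y_1a=y_1d$, which are fixed by $bc$ and $bc^2$ respectively. The orbits $y_1\langle b\rangle$ and $y_1\langle c\rangle$ coincide. Since $a$ commutes with $b$ and $d$ commutes with $c$, the orbits $y_2\langle b\rangle$ and $y_2\langle c\rangle$ have the same size. The first is contained in the second, so they are equal and $y_2c=y_2b^j$ for some $j$. Hence $y_1aca^{-1}=y_1b^j$, and this coset is fixed by $bc$. Therefore $g\in K$.
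\end{proof}

\section{Mapping Class Groups}

Let $\Sigma$ be a compact connected oriented surface with non-empty boundary, positive genus and $\chi(\Sigma)\leq-2$. Let $\Mod(\Sigma)$ be the mapping class group of its interior. A {\bfseries curve} is an isotopy class of essential non-peripheral simple closed curves. Two curves {\bfseries cross} if their geometric intersection number is positive, and $T_\alpha$ is the Dehn twist about $\alpha$.

The curve graph of $\Sigma$ is hyperbolic, and pseudo-Anosov classes act on it loxodromically \cite{MM1}. The action of $\Mod(\Sigma)$ is acylindrical \cite{Bo}. Let $\mathcal X$ be the union of the set of curves and the Gromov boundary. This is a Hausdorff space in which the curves are dense. A pseudo-Anosov class $f$ has {\bfseries north--south dynamics} on it \cite[Section 6.1]{DSU}: there are distinct points $f^\pm$ such that, for any neighborhoods $U^\pm$ of $f^\pm$, we have $f^k(\mathcal X\setminus U^-)\subset U^+$ for all large $k$.

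\begin{theorem}[{\cite[Corollary 7.14]{I}}]\label{ivanov}
An infinite subgroup of $\Mod(\Sigma)$ that preserves no non-empty finite set of curves contains a pseudo-Anosov class.
\end{theorem}

For curves $x,y$ crossing $\alpha$, let $d_\alpha(x,y)$ be the diameter of the union of their projections to the annular complex of $\alpha$ \cite[Section 2.4]{MM2}. It satisfies the triangle inequality.

\begin{theorem}[\cite{MM2,Be}]\label{proj}
There is a constant $M$ with the following properties.
\begin{enumerate}
\item[(a)] If all vertices of a geodesic from $x$ to $y$ in the curve graph cross $\alpha$, then $d_\alpha(x,y)\leq M$.
\item[(b)] If $\beta$ and $x$ cross $\alpha$ and $d_\alpha(x,\beta)>M$, then $x$ crosses $\beta$ and $d_\beta(x,\alpha)\leq M$.
\item[(c)] If $\alpha_1,\dots,\alpha_k$ are distinct disjoint curves, $u=\prod T_{\alpha_i}^{n_i}$ and $x$ crosses $\alpha_1$, then $d_{\alpha_1}(x,ux)\geq|n_1|-M$.
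\end{enumerate}
\end{theorem}

Part (a) is the bounded geodesic image theorem and (b) is Behrstock's inequality. Part (c) is in \cite[Section 2.4]{MM2} for $k=1$, and the general case follows from it. Indeed, $u'=\prod_{i>1}T_{\alpha_i}^{n_i}$ fixes $\alpha_1$ and some curve $y$ crossing $\alpha_1$, hence every $T_{\alpha_1}^jy$. The projections of these curves are uniformly coarsely dense in the annular complex, so $d_{\alpha_1}(x,u'x)$ is uniformly bounded.

Finally, consider a chain of $m-1\geq 2$ simple closed curves, in which consecutive curves meet once and all other pairs are disjoint. Let $\sigma$ and $\sigma'$ be the products of the twists in odd and in even positions. The two alternating products of $m$ factors $\sigma,\sigma'$ both represent the half twist of $B_m$ \cite{BS}. Together with the chain relation \cite[Section 4.4]{FM}, this gives:

\begin{theorem}\label{chainrel}
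The classes $\sigma,\sigma'$ satisfy the Artin relation of length $m$. Moreover, $(\sigma\sigma')^{2m}$ is a product of positive powers of the twists about all boundary components of a regular neighborhood of the chain.
\end{theorem}

\section{Proof of new results}

We start with the HL-property. To pass from $G$ to $G\times\BZ$ we need to control the values that the second coordinates of a solution can take, so we carry a second property through the induction.

Let $C$ be a finitely generated abelian group, written additively. Call a subset of $C$ {\bfseries affine} if it is a finite, possibly empty, union of cosets of subgroups. Affine sets are closed under finite unions, intersections, sums and homomorphic images. They are separable in $C$.

A {\bfseries weighted system} $\cD$ over $G$ is a finite directed graph $(V,E)$ with a coset $X_e\subset G\times C$ for each edge. A solution is a pair of families $(x_v)\in G^V$, $(c_e)\in C^E$ with
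\[
(x_{o(e)}^{-1}x_{t(e)},\,c_e)\in X_e\qquad(e\in E),
\]
and its {\bfseries weight} is $\sum_ec_e$. Let $W(\cD)$ be the set of weights of all solutions. We call $G$ {\bfseries tame} if $W(\cD)$ is affine for all $C$ and $\cD$. We identify $G$ with $G\times\{0\}$.

The part of the next lemma about the HL-property is known \cite{EGLM}.

\begin{lemma}\label{finite}
Let $G_0$ have finite index in $G$. If $G_0$ is tame, so is $G$. If $G_0$ has the HL-property, so does $G$.
\end{lemma}

\begin{proof}
Write $x_v=y_vr_v$, with $y_v\in G_0$ and $r_v$ in a fixed right transversal. For each of the finitely many choices of $(r_v)$, the $y_v$ are subject to a weighted system over $G_0$ with sets $r_{o(e)}X_er_{t(e)}^{-1}\cap(G_0\times C)$. These sets are cosets or empty. So $W(\cD)$ is a finite union of weight sets over $G_0$.

Now take $C=0$ and an unsolvable system over $G$. All the derived systems are unsolvable. By the HL-property of $G_0$ they remain so modulo some $N\leq G_0$ of finite index, which we may take normal in $G$. Since $XN\cap G_0=(X\cap G_0)N$ for every $X\subset G$, the original system is unsolvable modulo $N$.
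\end{proof}

In the next proof the factor $\BZ$ is approximated by its finite quotients, as in \cite{Mn}.

\begin{lemma}\label{timesZ}
If $G$ is tame and has the HL-property, then the same holds for $G\times\BZ$.
\end{lemma}

\begin{proof}
Let $\cD$ be a weighted system over $G\times\BZ$, with $X_e\subset G\times\BZ\times C$. By identifying the factor $\BZ$ of $X_e$ with the $e$-th coordinate of $\BZ^E$, we obtain a weighted system $\cD'$ over $G$ with weights in $\BZ^E\times C$. Put
\[
B=\{(k_{t(e)}-k_{o(e)})_{e\in E}: k\in\BZ^V\}\leq\BZ^E.
\]
Then $W(\cD)$ is the projection to $C$ of $W(\cD')\cap(B\times C)$, so it is affine.

Now let $C=0$, and suppose $\cD$ is solvable modulo every normal subgroup of finite index. For each $m\geq1$ the group $G\times\BZ/m\BZ$ has the HL-property by Lemma \ref{finite}, so the image of $\cD$ is solvable there. This means that $0\in W(\cD')+B+m\BZ^E$. The set $W(\cD')+B$ is affine, hence separable, so it contains $0$. Thus $W(\cD')$ meets $B$, and $\cD$ is solvable.
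\end{proof}

\begin{lemma}\label{freetame}
If $G_1$ and $G_2$ are tame, so is $G=G_1*G_2$.
\end{lemma}

\begin{proof}
Let $\cD$ be a weighted system over $G$. We use induction on $|V|$. A loop $e$ only adds the affine set $\{c:(1,c)\in X_e\}$ to the weight set, so we may assume there are no loops. The case $|V|\le1$ is then trivial.

If $|V|=2$, translate so that the first variable is $1$, and call the second $x$. Each edge imposes $(x,c_e)\in X_e$ or $(x,-c_e)\in X_e^{-1}$. So the solutions form an intersection of cosets of (arbitrary) subgroups of $G\times C^E$. Its image $W(\cD)$ is empty or a coset.

Assume $|V|\geq3$. Let $\cT$ be the subdivided Bass--Serre tree. Its vertex set is $G\sqcup G/G_1\sqcup G/G_2$, and $g$ is joined to $gG_1$ and $gG_2$. Write $X_e=H_eg_e$ with $H_e\leq G\times C$ finitely generated, and let $\pi:G\times C\to G$ be the projection.

Let $Y_e$ be the union of the geodesics from $1$ to $\pi(g_e)$ and to the members of a finite generating set of $\pi(H_e)$. Then $\pi(H_e)Y_e$ is a subtree containing $1$ and $\pi(X_e)$. Let $\Phi$ be the finite set $G\cap\bigcup_eY_e$. Suppose that $(x^{-1}x',c)\in X_e$ and that $y,y'\in G$ lie on the geodesic $[x,x']$. Then $x^{-1}y$ and $x^{-1}y'$ lie in $\pi(H_e)\Phi$. Hence there are $f,f'\in\Phi$ and a decomposition $c=c_1+c_2+c_3$ with
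\begin{equation}\label{split}
(x^{-1}y,c_1)\in H_ef,\qquad (y^{-1}y',c_2)\in f^{-1}H_ef',\qquad (y'^{-1}x',c_3)\in f'^{-1}H_eg_e.
\end{equation}
If $y=y'$ we may take $f=f'$ and $c_2=0$. Conversely, the product of the three cosets in \eqref{split} is $X_e$. This suggests two ways of decomposing $\cD$.
\begin{enumerate}
\item {\bfseries Cuts.} Choose a partition $V=V_1\sqcup V_2$ with $|V_1|,|V_2|\geq2$, and an element $f_e\in\Phi$ for each edge $e$ between the two parts. Add a variable $y$, and replace each such edge, from $u$ to $v$, by edges $x_u\to y\to x_v$ with cosets $H_ef_e$ and $f_e^{-1}H_eg_e$. The result is the union of two systems $\cD_1,\cD_2$ that share only $y$. Each has fewer than $|V|$ variables, so $W(\cD_1)+W(\cD_2)$ is affine.

\item {\bfseries Stars.} Choose $j\in\{1,2\}$ and $f_e,f_e'\in\Phi$ for every edge $e$. Add a variable $y_v$ for every $v\in V$. Replace each edge $e$, from $u$ to $v$, by edges $x_u\to y_u\to y_v\to x_v$ with sets
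\[
H_ef_e,\qquad f_e^{-1}H_ef_e'\cap(G_j\times C),\qquad f_e'^{-1}H_eg_e.
\]
Discard the choice if some middle set is empty. Otherwise the middle set is a coset of $f_e^{-1}H_ef_e\cap(G_j\times C)$. This group is finitely generated, since its projection $f_e^{-1}\pi(H_e)f_e\cap G_j$ and its intersection with $C$ are. So the middle edges form a weighted system $\cD_0$ over $G_j$. The other edges form systems $\cD_v$ in the two variables $x_v,y_v$. The set $W(\cD_0)+\sum_vW(\cD_v)$ is affine.
\end{enumerate}
We obtain finitely many affine sets in this way. Each is contained in $W(\cD)$, because solutions of the pieces can be translated so that they agree on the shared variables. It remains to show that they cover $W(\cD)$.

Take a solution of $\cD$. Each edge of $\cT$ divides $V$ into two parts, according to the side on which $x_v$ lies. Suppose that for some edge both parts have at least two elements, and let $y$ be the endpoint of that edge in $G$. Then $y\in[x_u,x_v]$ whenever $u$ and $v$ are in different parts. By \eqref{split}, the weight comes from a cut.

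Otherwise, for each edge of $\cT$, exactly one side contains $x_v$ for at most one index $v$. Orient the edge away from that side. Edges outside the finite subtree spanned by the $x_v$ point towards it, so there is a vertex $w$ with no outgoing edge. Each component of $\cT\setminus\{w\}$ then contains $x_v$ for at most one $v$. If $w\in G$, put $y_v=w$ for all $v$. If $w=gG_j$, let $y_v$ be the neighbor of $w$ in the direction of $x_v$. In both cases the $y_v$ lie in one left coset of some $G_j$, and $y_u,y_v\in[x_u,x_v]$ for $u\neq v$. After a translation they lie in $G_j$. By \eqref{split}, the weight comes from a star.
\end{proof}

We turn to dense subgroups. The next lemma turns one non-separable subgroup into a dense one. The idea of hiding the generators inside the elements of a ping-pong family comes from the study of engulfing in hyperbolic groups \cite{Lo,NWi,Mi}.

\begin{lemma}\label{dense}
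Let $G=\langle s_1,\dots,s_n\rangle$ act by homeomorphisms on a Hausdorff space $\mathcal X$, and let $t\in G$ have north--south dynamics. Let $\Omega$ be an open set containing $t^+$, $t^-$ and some third point. Let $P\leq G$ satisfy $p\Omega\cap\Omega=\emptyset$ for all $p\in P\setminus\{1\}$. If $H$ is a non-separable subgroup of $P$, then $G$ has a proper dense subgroup isomorphic to $H*F_{n+1}$.
\end{lemma}

\begin{proof}
Choose $g\in P\setminus H$ in the closure of $H$ in $P$. It also lies in the closure of $H$ in $G$. Choose $z\in\Omega\setminus\{t^\pm\}$ and disjoint open neighborhoods $U_0^\pm\subset\Omega\setminus\{z\}$ of $t^\pm$. Replacing $t$ by a power, assume that $t(\mathcal X\setminus U_0^-)\subset U_0^+$. If $s_it^+=t^-$, replace $s_i$ by $gs_i$. Now $s_it^+\neq t^-$ for all $i$, and $G=\langle g,s_1,\dots,s_n\rangle$.

Put $u_i=gt^ig$ for $1\leq i\leq n$. The points $gt^\pm$ lie outside $\Omega$, and every positive power of $t$ sends them into $U_0^+$. Hence the $2n$ points $u_it^\pm$ are distinct and lie in $gU_0^+$. Choose pairwise disjoint open neighborhoods $U_i^\pm\subset gU_0^+$ of these points. Then choose neighborhoods $O_i^\pm\subset u_i^{-1}U_i^\pm$ of $t^\pm$ with $s_iO_i^+\cap O_i^-=\emptyset$. For large $k$, the element $t^ks_it^k$ maps $\mathcal X\setminus O_i^-$ into $O_i^+$. Thus the elements
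\[
\tau_0=t,\qquad \tau_i=u_it^ks_it^ku_i^{-1}\quad(1\leq i\leq n)
\]
satisfy $\tau_i^{\pm1}(\mathcal X\setminus U_i^\mp)\subset U_i^\pm$ for $0\leq i\leq n$.

Let $K=\langle H,\tau_0,\dots,\tau_n\rangle$. Its closure is a subgroup containing $g$ and $t$, hence all the $u_i$ and $s_i$. So $K$ is dense.

Put $D=\Omega\cup g\Omega$. The sets $U_i^\pm$, $0\le i\le n$, are pairwise disjoint subsets of $D$. The points $z$ and $gz$ lie in $D$ and in none of these sets. Since $g\notin H$, we have $hD\cap D=\emptyset$ for all $h\in H\setminus\{1\}$. Let $w$ be a non-trivial reduced word in $H*F(\tau_0,\dots,\tau_n)$. By induction on its length, $wz\in U_i^\pm$ if the leftmost letter of $w$ is $\tau_i^{\pm1}$, and $wz\notin D$ if that letter belongs to $H$. In either case $wz\notin\{z,gz\}$. Therefore $K\cong H*F_{n+1}$ and $g\notin K$.
\end{proof}

For a finite set $\cC$ of curves, let $R(\cC)$ be the right-angled Artin group on $\cC$ in which two generators commute when they do not cross. Define $\theta_N:R(\cC)\to\Mod(\Sigma)$ by $\alpha\mapsto T_\alpha^N$. Koberda \cite{K} proved that $\theta_N$ is injective for large $N$. We need a version that provides the set $\Omega$. The proof follows the approach of \cite{CLM,Ru}.

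\begin{lemma}\label{wander}
Let $f\in\Mod(\Sigma)$ be pseudo-Anosov. There are $N\geq1$ and an open set $\Omega\subset\mathcal X$ containing $f^\pm$ such that $\theta_N(r)\Omega\cap\Omega=\emptyset$ for all $r\in R(\cC)\setminus\{1\}$.
\end{lemma}

\begin{proof}
A geodesic between two curves close enough to $f^+$ stays far from $\cC$, so all its vertices cross all members of $\cC$. The same holds near $f^-$. By Theorem \ref{proj}(a) there are an open set $\Omega\ni f^\pm$, a curve $\mu\in\Omega$ and a constant $\kappa$ such that every curve $x\in\Omega$ crosses every $\alpha\in\cC$ and satisfies $d_\alpha(x,\mu)\leq\kappa$. Enlarge $\kappa$ so that $\kappa\geq M+d_\alpha(\beta,\mu)$ for all crossing $\alpha,\beta\in\cC$. Take $N>2\kappa+M$.

Write $r\neq1$ as $u_k\cdots u_1$, where each block $u_i$ is a product of non-zero powers of distinct commuting generators. Do this so as to minimize $\sum_i i\,n_i$, where $n_i$ is the number of generators in $u_i$, and with $u_k$ non-empty. Then each generator of $u_{i+1}$ crosses some generator of $u_i$, since otherwise its power could be moved into $u_i$.

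Let $x_0\in\Omega$ be a curve and put $x_i=\theta_N(u_i)x_{i-1}$. We claim that, for each generator $\alpha$ of $u_i$, the curves $x_{i-1}$ and $x_i$ cross $\alpha$ and
\[
d_\alpha(x_{i-1},\mu)\leq\kappa<d_\alpha(x_i,\mu).
\]
The statements about $x_{i-1}$ imply those about $x_i$, by Theorem \ref{proj}(c) and because $\theta_N(u_i)$ fixes $\alpha$. So the claim holds for $i=1$. Assume it for $i$, let $\beta$ be a generator of $u_{i+1}$, and choose a generator $\alpha$ of $u_i$ crossing $\beta$. Then $d_\alpha(x_i,\beta)>M$. By Theorem \ref{proj}(b), $x_i$ crosses $\beta$ and $d_\beta(x_i,\mu)\leq M+d_\beta(\alpha,\mu)\leq\kappa$. This proves the claim.

It follows that $x_k=\theta_N(r)x_0\notin\Omega$. Since curves are dense in $\mathcal X$, the open set $\theta_N(r)\Omega\cap\Omega$ is empty.
\end{proof}

We now make Artin groups act on surfaces. The construction is the folding and plumbing used by Crisp and Paris \cite{CP}. We will not need the action to be faithful.

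Let $\Gamma$ be irreducible with at least three vertices. For distinct vertices $s,t$, let $m_{st}$ be the label of $st$, and put $m_{st}=3$ if they are not adjacent. Take disjoint sets $I_s$, $s\in V(\Gamma)$, whose common size is a positive multiple of all the numbers $m_{st}-1$. For each pair with $m_{st}\geq3$, divide $I_s\cup I_t$ into disjoint paths with $m_{st}-1$ vertices that alternate between $I_s$ and $I_t$. This is possible because two such paths, one starting in each set, use $m_{st}-1$ elements of each set.

Let $\Lambda$ be a connected component of the union of all these paths, and put $\Lambda_s=V(\Lambda)\cap I_s$. Every vertex of $\Lambda_s$ has a neighbor in $\Lambda_t$ if $m_{st}\geq3$, and none if $m_{st}=2$. By irreducibility, all the sets $\Lambda_s$ are non-empty.

For each vertex $v$ of $\Lambda$ take an oriented annulus with core $\gamma_v$. For each edge of $\Lambda$ plumb the two annuli, respecting orientations and using disjoint squares. The resulting surface $\Sigma$ is a regular neighborhood of the 4-valent graph $\Theta=\bigcup_v\gamma_v$. It has positive genus and $\chi(\Sigma)=-|E(\Lambda)|\leq-2$. The $\gamma_v$ are essential and non-peripheral, since each meets another exactly once. They are pairwise in minimal position, so they fill $\Sigma$. By Theorem \ref{chainrel}, applied to each path,
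\[
\rho(s)=\prod_{v\in\Lambda_s}T_{\gamma_v}
\]
defines a homomorphism $\rho:A(\Gamma)\to\Mod(\Sigma)$.

\begin{lemma}\label{pA}
The image of $\rho$ contains a pseudo-Anosov class and is acylindrically hyperbolic.
\end{lemma}

\begin{proof}
A curve with finite orbit is fixed by a power of each $\rho(s)$. By Theorem \ref{proj}(c) it crosses no $\gamma_v$, which is impossible since the $\gamma_v$ fill. The image is infinite, so it contains a pseudo-Anosov class by Theorem \ref{ivanov}. It also contains multitwists of infinite order, so it is not virtually cyclic. Its acylindrical action on the curve graph is therefore non-elementary \cite[Theorem 1.1]{O}.
\end{proof}

The use of the elements $z_{st}$ to find right-angled subgroups comes from \cite{JS,AL}.

\begin{lemma}\label{embed}
Suppose the irreducible graph $\Gamma$ has an obstruction. Put $P=L$ for types I, II and III, and $P=F_2\times F_2$ for type IV. Then there are a finite set $\cC$ of curves, an injective homomorphism $\iota:P\to R(\cC)$ and homomorphisms $\phi_N:P\to A(\Gamma)$ such that $\rho\phi_N=\theta_N\iota$ for all $N\geq1$.
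\end{lemma}

\begin{proof}
Let $p_1,\dots,p_4$ be the consecutive vertices of the path or square defining $P$. For types III and IV, let $w_1,\dots,w_4$ be the corresponding vertices of the obstruction. For types I and II, let $(w_1,\dots,w_4)$ be
\[
(a,\,z_{ab},\,b,\,z_{bc})\qquad\text{and}\qquad(a,\,z_{ab},\,b,\,c)
\]
respectively. In all cases $\phi_N(p_i)=w_i^N$ defines a homomorphism.

Each $\rho(w_i)$ is a product $\prod_{\alpha\in\cC_i}T_\alpha^{k_\alpha}$ over a set $\cC_i$ of disjoint curves, with all $k_\alpha>0$. For $w_i=s$ these are the $\gamma_v$ with $v\in\Lambda_s$. For $w_i=z_{st}$, by Theorem \ref{chainrel}, they are the non-peripheral boundary components of a regular neighborhood of the union of the $\gamma_v$ with $v\in\Lambda_s\cup\Lambda_t$. If $p_i$ and $p_j$ are adjacent, no member of $\cC_i$ crosses a member of $\cC_j$.

Give the edges of $\Theta$ in $\gamma_v$ the color $s$ if $v\in\Lambda_s$. Each curve is represented by a unique cyclically reduced loop in $\Theta$. A curve associated with $s$ uses only the color $s$. A curve associated with $z_{st}$ turns at the crossings of colors $s$ and $t$ and goes straight at all other vertices, so it uses exactly these two colors. Hence no curve belongs to two of the sets $\cC_i$.

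Put $\cC=\bigcup\cC_i$ and $\iota(p_i)=\prod_{\alpha\in\cC_i}\alpha^{k_\alpha}$. Then $\rho\phi_N=\theta_N\iota$. We will find $\beta_i\in\cC_i$ such that $\beta_i$ crosses $\beta_j$ whenever $p_i,p_j$ are distinct and not adjacent. This suffices. Indeed, killing all other generators retracts $R(\cC)$ onto $\langle\beta_1,\dots,\beta_4\rangle\cong P$. The retraction sends $\iota(p_i)$ to a positive power of $\beta_i$, and the resulting endomorphism of $P$ is injective by the normal form for right-angled Artin groups.

The universal cover of $\Theta$ is a planar tree. Two simple closed curves that have lifts with linked ends cross, and in particular are non-peripheral. Let $\ell$ be an oriented lift of a curve of color $s$, and let $m_{st}\geq3$. The vertices at which $\ell$ meets lines of color $t$ form a bi-infinite sequence. We call them the $t$-points of $\ell$. For consecutive $t$-points $x<x'$, some boundary component of the neighborhood of the curves of colors $s,t$ has a lift that arrives at $x$ from the left, follows $\ell$ to $x'$, and leaves to the left. Denote this lift by $\ell(x,x')$.
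\begin{enumerate}
\item {\bfseries Type I.} Let $\ell$ have color $b$. Choose an $a$-point $x$ and a $c$-point $y>x$ with no $a$-point or $c$-point between them. Let $x'$ be the $a$-point after $x$, and $y'$ the $c$-point before $y$. Then $y'<x<y<x'$. Let $\beta_1,\dots,\beta_4$ be the images in $\Sigma$ of
\[
\text{the $a$-line through }x,\qquad \ell(x,x'),\qquad \ell,\qquad \ell(y',y).
\]
The first line is linked with the third and the fourth, and the second is linked with the fourth.

\item {\bfseries Type II.} Let $\ell$ have color $a$. Since $m_{ac}=3$, it has a $c$-point $y$. Choose consecutive $b$-points $x<y<x'$. Let $\beta_1,\dots,\beta_4$ be the images of
\[
\ell,\qquad \ell(x,x'),\qquad\text{the $b$-line through }x,\qquad\text{the $c$-line through }y.
\]
The same three pairs are linked.

\item {\bfseries Types III and IV.} The pairs of the $w_i$ that are not 2-adjacent form a forest. So we can choose vertices $v_i\in\Lambda_{w_i}$, one at a time, that are adjacent in $\Lambda$ for each such pair. Take $\beta_i=\gamma_{v_i}$.\qedhere
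\end{enumerate}
\end{proof}

\begin{lemma}\label{onecomp}
Let $A=A(\Gamma)$ be generated by $n$ elements, where $\Gamma$ is arbitrary. If an irreducible component of $\Gamma$ contains an obstruction, then $A$ has a proper finitely generated dense subgroup. If the obstruction has type I, II or III, then $L$ embeds in $A$ and the dense subgroup can be chosen free of rank $n+4$.
\end{lemma}

\begin{proof}
Let $A_1$ be the direct factor of $A$ given by that component. Let $A$ act on $\mathcal X$ through $A\to A_1\to\Mod(\Sigma)$. By Lemma \ref{pA}, some $t\in A$ acts as a pseudo-Anosov class. Take $P$, $\cC$ and $\phi_N$ from Lemma \ref{embed}, and then $N$ and $\Omega$ from Lemma \ref{wander}. For every $p\in P\setminus\{1\}$ we have $\phi_N(p)\Omega\cap\Omega=\emptyset$. In particular $\phi_N$ embeds $P$ in $A$. The set $\Omega$ contains $t^\pm$ and some curve. Apply Lemma \ref{dense}, with $H$ given by Lemma \ref{freeL} if $P=L$ and by Theorem \ref{square} otherwise.
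\end{proof}

A square may also be shared between two components. For this case we use a fiber product, in the manner of Mihailova's construction.

\begin{lemma}\label{twocomp}
If two irreducible components of $\Gamma$ have more than one vertex, then $A(\Gamma)$ has a proper finitely generated dense subgroup.
\end{lemma}

\begin{proof}
Write $A(\Gamma)=A_1\times A_2\times A'$, where $A_1,A_2$ come from these components. Each $A_i$ has an acylindrically hyperbolic quotient. For three or more vertices this is Lemma \ref{pA}. For two vertices, $A_i$ is $F_2$ or maps onto one of the free products listed in Section 2.

Let $A_0$ be the free product of two copies of Higman's group \cite{Hi}. It is finitely presented and acylindrically hyperbolic, and has no non-trivial finite quotient. By Theorem \ref{hull}, applied twice, $A_0,A_1,A_2$ have a common infinite quotient $Q'$. Add to $A_0*A_1*A_2$ finitely many relations, valid in $Q'$, that express each generator of each factor as a word in the generators of each other factor. The resulting group $Q$ is finitely presented and maps onto $Q'$, and every $A_i$ maps onto $Q$. So $Q$ is non-trivial and has no proper subgroup of finite index.

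Let $K\leq A_1\times A_2$ be the preimage of the diagonal of $Q\times Q$. It is proper, and it is finitely generated because $Q$ is finitely presented. A subgroup of finite index containing $K$ is the preimage of a subgroup of finite index in $Q\times Q$, so it is all of $A_1\times A_2$. Hence $K\times A'$ is the required subgroup.
\end{proof}

The last lemma is needed only for Theorem B. For free products it is the usual proof of Burns' theorem \cite{B}.

\begin{lemma}\label{freesep}
If all finitely generated free subgroups of $G_1$ and of $G_2$ are separable, then the same is true in $G_1\times G_2$ and in $G_1*G_2$.
\end{lemma}

\begin{proof}
Let $H\leq G_1\times G_2$ be free of finite rank. Two non-trivial normal subgroups of a free group intersect non-trivially. So one of the projections, say $\pi_1$, is injective on $H$. Let $(g_1,g_2)$ lie in the closure of $H$. Since $\pi_1(H)$ is separable, we can multiply by an element of $H$ and assume $g_1=1$.

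Let $N$ be normal of finite index in $G_2$, and put $H_0=H\cap(G_1\times N)$. Then $(1,g_2)$ lies in the closure of $H_0h$ for some $h\in H$. Since $\pi_1(H_0)$ is separable, $1\in\pi_1(H_0h)$, and so $h\in H_0$. Thus $g_2\in N$. The trivial subgroup of $G_2$ is separable, so $g_2=1$. Hence $H$ is separable.

Now let $H\leq G=G_1*G_2$ be free of finite rank, and let $g\notin H$. Let $Y\subset H\backslash G$ be the finite set of cosets $Hp$, where $p$ runs over the prefixes of the normal forms of $g$ and of finitely many generators of $H$. Point stabilizers for the action of $G_j$ on $H\backslash G$ are finitely generated and free, hence separable in $G_j$. So the $G_j$-set $YG_j$ has a finite quotient $Y_j$ into which $Y$ injects. Glue $Y_1$ and $Y_2$ along $Y$, and let $G_j$ fix the points outside $Y_j$. This gives an action of $G$ on a finite set, in which $H$ fixes the base point and $g$ moves it.
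\end{proof}

These lemmas give the main results.

\begin{proof}[Proof of Theorem A]
Consider the class of groups that are tame and have the HL-property. It contains the trivial group. It is closed under direct products with $\BZ$ by Lemma \ref{timesZ}, under free products by Lemma \ref{freetame} and Theorem \ref{freeHL}, and under passing to overgroups of finite index by Lemma \ref{finite}. So it contains $F$ and $F\times\BZ$ for every free group $F$ of finite rank, and therefore all Artin groups with at most two vertices. It follows that it contains $A(\Gamma)$ for every $\Gamma\in\cS$. Thus (1) implies (2). The implications (2)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(5) are \eqref{chain}.

Suppose $\Gamma\notin\cS$. By Lemma \ref{graphs} it has an obstruction. If the obstruction lies in one irreducible component, (5) fails by Lemma \ref{onecomp}. Otherwise it has type IV, and its two diagonals lie in different components. Then (5) fails by Lemma \ref{twocomp}.
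\end{proof}

\begin{proof}[Proof of Theorem B]
Artin groups with at most two vertices are LERF, so (1) implies (2) by Lemma \ref{freesep}. Clearly (2) implies (3), and (2) implies (4) by Lemma \ref{freeL}. If $\Gamma\notin\cJ$, then it has an obstruction of type I, II or III by Lemma \ref{graphs}. Lemma \ref{onecomp} shows that (3) and (4) fail and gives the rank.
\end{proof}

\begin{proof}[Proof of Corollary A]
Such a graph does not belong to $\cJ$, so Theorem B applies. A proper dense subgroup has infinite index, because subgroups of finite index are closed. For $k\geq4$ the graph of $B_k$ satisfies the hypotheses, and $B_k$ is generated by two elements.
\end{proof}

\end{document}
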